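\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Wone}{\#\mathsf{W[1]}}
\newcommand{\Prob}[1]{\#\textnormal{\textsc{IndSub}}(#1)}
\newcommand{\Clique}{\#\textnormal{\textsc{Clique}}}
\newcommand{\ind}[2]{\#\mathsf{IndSub}(#1\to #2)}

\title{Counting Small Induced Subgraphs with Monotone Properties:\\
Hardness by Greedy Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph property $\Phi$, let $\Prob{\Phi}$ be the problem of counting the
$k$-vertex induced subgraphs of a graph $G$ that satisfy $\Phi$. Roth, Schmitt
and Wellnitz [FOCS~20] proved that this problem is $\Wone$-complete for every
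non-trivial subgraph-closed property, and that the Exponential Time Hypothesis
excludes a running time of $f(k)\cdot|V(G)|^{o(k/\sqrt{\log k})}$. Later proofs
reach the tight exponent and cover more properties. Like the original, they
expand the count as a linear combination of other counts and show that some hard
term does not cancel.

We give a short proof of the theorem, with the tight exponent, that uses no such
expansion. We join a clique of constant size to an independent set and add edges
for as long as $\Phi$ stays true, an idea that K\'aszonyi and Tuza
[J.~Graph Theory~86] used to bound saturation numbers. This yields a gadget on
$O(\ell)$ vertices for a direct reduction from counting $\ell$-cliques. The only
external result needed is the standard lower bound for the clique problem. With a
different starting graph, the argument also proves the classification of
hereditary properties by Focke and Roth [STOC~22].
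\end{abstract}

\section{Introduction}

Many questions about a large network come down to how often a small pattern
occurs in it. Since the pattern is much smaller than the network, we can afford
running times that depend badly on the size of the pattern, provided that this
size stays out of the exponent. Parameterized counting complexity asks when this
is possible.

Jerrum and Meeks~\cite{JM15a} proposed a general form of the question. Fix a
graph property $\Phi$. An instance of $\Prob{\Phi}$ consists of a graph $G$ and a
positive integer $k$, and the answer is the number $\ind{\Phi,k}{G}$ of
$k$-element sets $X\subseteq V(G)$ for which $G[X]$ satisfies $\Phi$. For
computable $\Phi$, trying all sets takes time $f(k)\cdot|V(G)|^{k+O(1)}$. If
$\Phi$ is \emph{$k$-trivial}, that is, constant on $k$-vertex graphs, the answer
is $0$ or $\binom{|V(G)|}{k}$. We therefore call $\Phi$ \emph{non-trivial} if
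there are infinitely many $k$ for which it is not $k$-trivial. Our subject is the
theorem that trying all sets is essentially optimal when $\Phi$ is non-trivial
and \emph{monotone}, that is, closed under deleting vertices and edges.

\subsection{Prior Work}

The monotone case was settled by Roth, Schmitt and Wellnitz.

\begin{theorem}[\cite{RSW}]\label{thm:rsw}
For every computable, non-trivial and monotone property $\Phi$, the problem
$\Prob{\Phi}$ is $\Wone$-complete. Under the Exponential Time Hypothesis (ETH),
it has no algorithm with running time $f(k)\cdot|V(G)|^{o(k/\sqrt{\log k})}$, for
any function $f$.
\end{theorem}

They write $\ind{\Phi,k}{G}$ as a linear combination of homomorphism counts and
find a dense graph with a non-zero coefficient, using Tur\'an's Theorem and
Hermite--Birkhoff interpolation. Complexity Monotonicity~\cite{CDM} isolates that
term. Its hardness comes from the dichotomy for counting homomorphisms and from
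the Kostochka--Thomason Theorem on clique minors.

Theorem~\ref{thm:rsw} has since been generalized, and the exponent improved to
$o(k)$, in three ways.
\begin{enumerate}
\item Focke and Roth~\cite{FR} treat \emph{hereditary} properties, which are
closed under deleting vertices. They build on the algebraic hardness theorem for
bipartite graphs of D\"orfler et al.~\cite{DRSW}.
\item D\"oring, Marx and Wellnitz~\cite{DMW24,DMW25} treat \emph{edge-monotone}
properties, which are closed under deleting edges. They compute coefficients
modulo a prime from the fixed points of Sylow subgroups.
\item Curticapean and Neuen~\cite{CN} treat both classes, and theirs are the
simplest previous proofs that we know. They expand the count into subgraph counts
and bound the degree of an associated multilinear polynomial. For hereditary
properties, they combine the Schwartz--Zippel Lemma, a bound on the number of
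graphs with a forbidden induced subgraph, and a lower bound for counting dense
colorful patterns~\cite{CDNW}. For edge-monotone properties, they adapt degree
bounds for monotone Boolean functions with symmetries and obtain a term that
contains a large biclique.
\end{enumerate}

There is also an older and more elementary method. Jerrum and Meeks~\cite{JM15b}
take a graph that satisfies $\Phi$ and has an independent set inside which no
edges can be added without destroying $\Phi$ (or, dually, such a clique). They
plant an instance of the clique problem on that set. As they obtain the set from
Ramsey's Theorem, the parameter grows exponentially, and only exponents
$o(\log k)$ are excluded. Curticapean and Liu~\cite{CL} recently obtained tight
bounds from the same kind of reduction, by designing such graphs for properties
defined through automorphism groups. A related direct reduction in
\cite[Section~6]{RSW} handles those hereditary properties that have a so-called
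critical edge.

\subsection{Our Results}

We show that the elementary method applies to every non-trivial monotone property
and loses only a constant factor in the parameter.

\begin{mtheorem}\label{main:monotone}
Let $\Phi$ denote a non-trivial monotone graph property. Then $\Prob{\Phi}$ is
$\Wone$-hard, and it is $\Wone$-complete if $\Phi$ is computable. Under ETH, it
has no algorithm with running time $f(k)\cdot|V(G)|^{o(k)}$, for any
function~$f$.
\end{mtheorem}

This contains Theorem~\ref{thm:rsw}. A small variation of the proof gives the
theorem of Focke and Roth, and with it the results of~\cite{RSW} on $H$-free
graphs and on critical edges.

\begin{mtheorem}\label{main:hereditary}
The conclusions of Main Theorem~\ref{main:monotone} hold for every non-trivial
hereditary graph property.
\end{mtheorem}

Both statements are known; our contribution is their proof. We do not reprove the
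results of~\cite{RSW} on edge densities, or those of~\cite{CN,DMW25} on
edge-monotone properties.

\subsection{Technical Overview}

Suppose that a graph $H$ satisfies $\Phi$ and has two $\ell$-element vertex sets
with no edges between them, and that adding any edges between these sets destroys
$\Phi$. Then $\Phi$ tests whether $\ell^2$ specified edges are all absent. If each
of these edges signals a violated constraint, then $\Phi$ can test whether $\ell$
vertices of an input graph form a clique. This is the reduction of Jerrum and
Meeks~\cite{JM15b} (see also~\cite{CL}), combined with the usual encoding of
cliques as colorful bicliques (see~\cite{DRSW}).

The task is to find such an $H$ with only $O(\ell)$ vertices. Any edge-maximal
graph with property $\Phi$ is destroyed by new edges, but we also need to control
where its non-edges lie. To this end, we start from the largest clique that can
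be joined to arbitrarily large independent sets without violating $\Phi$, and
then add edges greedily. No vertex of the independent set can gain more than a
constant number of neighbors, because it would then act as one more vertex of the
clique. Hence two large sets remain with no edges between them.

This way of building a sparse maximal graph is due to K\'aszonyi and
Tuza~\cite{KT}, who showed that saturation numbers are at most linear. To our
knowledge, it has not been applied to $\Prob{\Phi}$ before. It replaces the
change of basis, the proof that a coefficient is non-zero, and the extraction of
the corresponding term.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. We construct the gadgets in
Section~\ref{sec:gadgets} and give the reduction in Section~\ref{sec:reduction},
which completes the proof of Main Theorem~\ref{main:monotone}.
Section~\ref{sec:hereditary} is needed only for Main
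Theorem~\ref{main:hereditary}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. All graphs are finite and simple. For disjoint
vertex sets $A$ and $B$ of a graph $H$, an \emph{$A$--$B$ pair} is a set
$\{a,b\}$ with $a\in A$ and $b\in B$. For a set $S$ of such pairs, $H+S$ is the
graph $(V(H),E(H)\cup S)$.

\paragraph{Graph Properties.}
A \emph{graph property} is an isomorphism-invariant map $\Phi$ from graphs to
$\{0,1\}$. A graph $H$ \emph{satisfies} $\Phi$ if $\Phi(H)=1$ and \emph{violates}
it otherwise. We use non-triviality only through two consequences: arbitrarily
large graphs satisfy $\Phi$, and some graph violates it.

Set $\neg\Phi(H):=1-\Phi(H)$ and $\overline{\Phi}(H):=\Phi(\overline{H})$, where
$\overline{H}$ is the complement of $H$. We pass from $\Prob{\Phi}$ to
$\Prob{\neg\Phi}$ by subtracting the answer from $\binom{|V(G)|}{k}$, and to
$\Prob{\overline{\Phi}}$ by complementing the input graph. So, as in~\cite{RSW},
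all results for $\Phi$ carry over to $\neg\Phi$ and $\overline{\Phi}$.

\paragraph{Fine-Grained and Parameterized Complexity.}
In the problem $\Clique$, we are given $G$ and a parameter $\ell$, and we count
the $\ell$-cliques of $G$. The parameter of $\Prob{\Phi}$ is $k$. A
\emph{parameterized Turing reduction} is an oracle algorithm that, on an input
$x$ with parameter $\ell$, runs in time $g(\ell)\cdot|x|^{O(1)}$ and makes only
queries with parameter at most $g(\ell)$, for some computable $g$. A problem is
\emph{$\Wone$-hard} if $\Clique$ reduces to it in this sense, and
\emph{$\Wone$-complete} if it also reduces to $\Clique$; see~\cite{FG}. ETH
asserts that 3-SAT on formulas with $m$ clauses has no $2^{o(m)}$-time algorithm.
We use it only through the following result.

\begin{theorem}[Chen et al.~\cite{Chen05,Chen06}]\label{thm:clique}
Under ETH, there is no function $f$ for which the existence of an $\ell$-clique
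in an $n$-vertex graph can be decided in time $f(\ell)\cdot n^{o(\ell)}$.
\end{theorem}

The easy half of completeness is due to Jerrum and Meeks~\cite{JM15a}. We include
a proof.

\begin{fact}\label{fact:member}
If $\Phi$ is computable, then $\Prob{\Phi}$ reduces to $\Clique$.
\end{fact}
\begin{proof}
Let $V(G)=[n]$. For a graph $F$ on $[k]$, define a graph $G_F$ on $[k]\times[n]$
by joining $(i,x)$ and $(j,y)$ whenever $i<j$, $x<y$, and
$\{x,y\}\in E(G)\Leftrightarrow\{i,j\}\in E(F)$. The $k$-cliques of $G_F$
correspond to the sequences $x_1<\dots<x_k$ for which $i\mapsto x_i$ is an
isomorphism from $F$ to $G[\{x_1,\dots,x_k\}]$. Summing their number over all $F$
on $[k]$ that satisfy $\Phi$ gives $\ind{\Phi,k}{G}$.
\end{proof}

\section{Small Gadgets for Monotone Graph Properties}\label{sec:gadgets}

This section contains the combinatorial part of the proof.

\begin{definition}
An \emph{$\ell$-gadget} for $\Phi$ is a graph $H$ together with two disjoint
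$\ell$-element sets $A,B\subseteq V(H)$ such that, for every set $S$ of $A$--$B$
pairs,
\[
  \Phi(H+S)=1 \quad\Longleftrightarrow\quad S=\emptyset .
\]
We say that $\Phi$ \emph{has small gadgets} if there is a constant $c$ such that,
for every $\ell\ge1$, it has an $\ell$-gadget with at most $c\ell$ vertices.
\end{definition}

\begin{theorem}\label{thm:gadgets}
Every non-trivial monotone graph property $\Phi$ has small gadgets.
\end{theorem}
\begin{proof}
For $s\ge0$ and $t\ge1$, let $J(s,t)$ denote the graph that consists of a clique
of size $s$, an independent set of size $t$, and all edges between the two. Call
$s$ \emph{safe} if $J(s,t)$ satisfies $\Phi$ for every $t$. The number $0$ is
safe, because arbitrarily large graphs satisfy $\Phi$, and hence so do all
edgeless graphs. If $F$ violates $\Phi$, then $|V(F)|$ is not safe, because $F$
is a subgraph of $J(|V(F)|,1)$. So we can fix $u\ge0$ and $d\ge1$ such that
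\[
  u \text{ is safe}\qquad\text{and}\qquad J(u+1,d)\text{ violates }\Phi .
\]

Given $\ell$, start from $J(u,(d+1)\ell)$, which satisfies $\Phi$. Let $C$ denote
its clique of size $u$, and split its independent set into a set $A$ of size
$\ell$ and a set $D$ of size $d\ell$. Add an inclusion-maximal set of $A$--$D$
pairs as edges, subject to $\Phi$ remaining true, and call the result~$H$.

Every $a\in A$ has fewer than $d$ neighbors in $D$. Otherwise, $C\cup\{a\}$ and
$d$ of these neighbors would form a copy of $J(u+1,d)$ in $H$. Hence at most
$(d-1)\ell$ vertices of $D$ have a neighbor in $A$, and we can choose a set
$B\subseteq D$ of $\ell$ vertices that have none. All $A$--$B$ pairs are
non-edges of $H$, so by maximality, adding any non-empty set of them violates
$\Phi$. Thus $(H,A,B)$ is an $\ell$-gadget with $u+(d+1)\ell$ vertices.
\end{proof}

For example, we may take $(u,d)=(2,1)$ for $3$-colorability and $(u,d)=(2,3)$ for
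planarity.

\section{From Small Gadgets to Tight Lower Bounds}\label{sec:reduction}

We now turn gadgets into hardness. This step does not use monotonicity.

\begin{theorem}\label{thm:hardness}
Let $\Phi$ denote a graph property that has small gadgets. Then $\Prob{\Phi}$ is
$\Wone$-hard. Under ETH, it has no algorithm with running time
$f(k)\cdot|V(G)|^{o(k)}$, for any function $f$.
\end{theorem}

The reduction is the content of the following lemma.

\begin{lemma}\label{lem:reduction}
Given an $\ell$-gadget $(H,A,B)$ for $\Phi$ with $k$ vertices and a graph $G$
with $n\ge1$ vertices, we can count the $\ell$-cliques of $G$ in time
$2^k(kn)^{O(1)}$, using $2^k$ values $\ind{\Phi,k}{G'}$ with $|V(G')|\le kn$.
\end{lemma}
\begin{proof}
Write $V(G)=[n]$, $A=\{a_1,\dots,a_\ell\}$ and $B=\{b_1,\dots,b_\ell\}$. We build
a graph $\hat G$ with one class of vertices $V_w$ for each $w\in V(H)$. Set
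$V_w:=\{w\}\times[n]$ if $w\in A\cup B$, and $V_w:=\{w\}$ otherwise. For each
edge $\{w,w'\}$ of $H$, add all edges between $V_w$ and $V_{w'}$. In addition,
join $(a_i,x)$ and $(b_j,y)$ by a \emph{conflict edge} if
\begin{itemize}
\item $i=j$ and $x\ne y$, or
\item $i<j$, and $x\ge y$ or $\{x,y\}\notin E(G)$.
\end{itemize}

A \emph{transversal} is a set $X$ with exactly one vertex in each class. It is
determined by its vertices $(a_i,x_i)$ and $(b_i,y_i)$ for $i\in[\ell]$. The
graph $\hat G[X]$ is isomorphic to $H+S$, where $S$ is the set of $A$--$B$ pairs
that correspond to conflict edges inside $X$. As $H$ is a gadget, $\hat G[X]$
satisfies $\Phi$ if and only if $X$ contains no conflict edge. This happens if
and only if $x_i=y_i$ for all $i$, and $x_1<\dots<x_\ell$ are pairwise adjacent
in $G$. So the number of $\ell$-cliques of $G$ equals the number of transversals
$X$ with $\Phi(\hat G[X])=1$.

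For $I\subseteq V(H)$, let $\hat G_I$ denote the graph obtained from $\hat G$ by
deleting the classes $V_w$ with $w\in I$. The number of those transversals is
\[
  \sum_{I\subseteq V(H)}(-1)^{|I|}\cdot\ind{\Phi,k}{\hat G_I}.
\]
Indeed, consider a $k$-element set $X$ with $\Phi(\hat G[X])=1$, and let
$M:=\{w : X\cap V_w=\emptyset\}$. Then $X$ contributes
$\sum_{I\subseteq M}(-1)^{|I|}$, which is $1$ if $M=\emptyset$ and $0$ otherwise.
Since there are $k$ classes, $M$ is empty exactly if $X$ is a transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $(G,\ell)$ denote an instance of $\Clique$ with $n$ vertices. We first find
an $\ell$-gadget by trying all graphs with at most $c\ell$ vertices and all
choices of $A$ and $B$. The oracle evaluates $\Phi$ for us, because
$\Phi(F)=\ind{\Phi,|V(F)|}{F}$. The length of this search is bounded by a
computable function of $\ell$. The gadget has $k$ vertices, where
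$2\ell\le k\le c\ell$, and Lemma~\ref{lem:reduction} completes a parameterized
Turing reduction.

Now suppose that we answer the queries with an algorithm that takes time
$f(k)\cdot N^{o(k)}$ on $N$-vertex graphs. The time for the search still depends
only on $\ell$. The rest takes time
\[
  2^k\cdot\bigl((kn)^{O(1)}+f(k)\cdot(kn)^{o(k)}\bigr).
\]
As $k=\Theta(\ell)$, the total is $f'(\ell)\cdot n^{o(\ell)}$ for some function
$f'$. By Theorem~\ref{thm:clique}, this contradicts ETH.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:monotone}]
Combine Theorems~\ref{thm:gadgets} and~\ref{thm:hardness} with
Fact~\ref{fact:member}.
\end{proof}

\section{Extension to Hereditary Graph Properties}\label{sec:hereditary}

A non-trivial hereditary property, such as being chordal, may hold on all graphs
$J(s,t)$. We therefore need another starting graph. A \emph{blow-up} of a graph
$F$ replaces each vertex by a non-empty independent set of \emph{clones}, where
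clones of $v$ and $w$ are adjacent exactly if $\{v,w\}\in E(F)$. Cloning the ends
of an edge of a forbidden graph is an idea from~\cite[Section~6]{RSW}, and our
edge-minimal choice of that graph is modeled on Focke and Roth~\cite{FR}. Greedy
saturation then takes the place of the algebraic theorem of~\cite{DRSW}.

\begin{lemma}\label{lem:hereditary}
Let $\Phi$ denote a non-trivial hereditary graph property that holds on all
edgeless graphs. Then $\Phi$ has small gadgets.
\end{lemma}
\begin{proof}
Among all graphs that have a blow-up violating $\Phi$, choose a graph $F$ with
the fewest edges. Blow-ups of edgeless graphs are edgeless, so $F$ has an edge
$e=\{p,q\}$. By minimality, every blow-up of $F-e$ satisfies $\Phi$. As $\Phi$ is
hereditary, there is an $m\ge1$ such that the blow-up $F_m$ of $F$ with $m$
clones of every vertex violates $\Phi$.

For $s\ge0$ and $t\ge1$, define $L(s,t)$ as follows. Take the blow-up of $F-e$ in
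which $p$ has $s$ \emph{special} and $t$ \emph{ordinary} clones, $q$ has $t$
clones, and every other vertex has $m$ clones. Then join each special clone of
$p$ to all clones of $q$. Call $s$ \emph{safe} if $L(s,t)$ satisfies $\Phi$ for
every $t$. The number $0$ is safe, because $L(0,t)$ is a blow-up of $F-e$. The
number $m$ is not, because deleting the ordinary clones of $p$ from $L(m,m)$
leaves $F_m$. So we can fix a safe $u$ and a $d\ge1$ such that $L(u+1,d)$
violates $\Phi$.

Given $\ell$, start from $L(u,(d+1)\ell)$. Among the ordinary clones of $p$,
choose disjoint sets $A$ of size $\ell$ and $R$ of size $d$. Let $D$ denote a set
of $d\ell$ clones of $q$. Add an inclusion-maximal set of $A$--$D$ pairs as
edges, subject to the resulting graph $H$ satisfying $\Phi$.

Suppose that some $a\in A$ has $d$ neighbors in $D$. Take these $d$ neighbors,
the vertex $a$, the $u$ special clones, the set $R$, and all clones of the
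vertices other than $p$ and $q$. They induce a copy of $L(u+1,d)$ in $H$, in
which $a$ is the additional special clone and $R$ is the set of ordinary clones.
This is impossible, as $H$ satisfies $\Phi$.

Hence at most $(d-1)\ell$ vertices of $D$ have a neighbor in $A$, and some set
$B\subseteq D$ of size $\ell$ has no edges to $A$. By maximality, $(H,A,B)$ is an
$\ell$-gadget. It has $u+2(d+1)\ell+m(|V(F)|-2)=O(\ell)$ vertices.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:hereditary}]
By Ramsey's Theorem~\cite{Ramsey}, for each $t$, every sufficiently large graph
has a clique or an independent set of size $t$. Since $\Phi$ is hereditary and
holds on arbitrarily large graphs, it holds on all edgeless graphs or on all
complete graphs. In the second case, we replace $\Phi$ by $\overline{\Phi}$,
which is again non-trivial and hereditary. Now apply Lemma~\ref{lem:hereditary},
Theorem~\ref{thm:hardness} and Fact~\ref{fact:member}.
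\end{proof}

\end{document}
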